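\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title{$p$-Factor-criticality of vertex-transitive graphs for every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$p$-factor-critical} if it has a perfect matching after any $p$ of its vertices are deleted. The $p$-factor-critical vertex-transitive graphs have been determined for $p\leq4$. We determine them for every $p$: a connected vertex-transitive graph is $p$-factor-critical if and only if a Tutte-type inequality holds for each of its block systems that separates the graph. It follows that, for $p\geq3$, a connected non-bipartite vertex-transitive graph whose order has the parity of $p$ is $p$-factor-critical as soon as its degree is at least $2p-3$. This bound is best possible for every $p$. We also list the exceptional graphs for $p=5$ and $p=6$, and find the sharp degree threshold for $q$-extendability.
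\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $V(G)$ for the vertex-set of a graph $G$, $G[A]$ for the subgraph induced by $A\subseteq V(G)$, and $c_0(G)$ for the number of components of odd order. A graph is \emph{vertex-transitive} if its automorphism group is transitive on its vertices. Let $G$ have order $n$, and let $0\leq p\leq n-2$ with $p\equiv n\pmod 2$. Following Favaron \cite{Favaron} and Yu \cite{Yu}, we call $G$ \emph{$p$-factor-critical} if $G-S$ has a perfect matching for every set $S$ of $p$ vertices. For $p=1$ and $p=2$ one says \emph{factor-critical} and \emph{bicritical}; a single vertex also counts as factor-critical. The starting point of the subject is Theorem 5.5.24 of \cite{LP}, which contains the following.

\begin{thm}[\cite{LP}]\label{LP}
A connected vertex-transitive graph of odd order is factor-critical. One of even order has a perfect matching, and is bicritical unless it is bipartite.
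\end{thm}

A \emph{vertex-cut} of a connected graph $G$ is a set $X$ such that $G-X$ has at least two components. If $G$ is not complete, $\kappa(G)$ is the least size of a vertex-cut. We shall use two standard facts.

\begin{Lemma}[\cite{Favaron,Yu}]\label{tutte}
A graph $G$ is $p$-factor-critical if and only if $|X|-c_0(G-X)\geq p$ whenever $X\subseteq V(G)$ and $|X|\geq p$.
\end{Lemma}

\begin{Lemma}[\cite{Favaron}]\label{conn}
For $p\geq1$, a $p$-factor-critical graph is $p$-connected and has minimum degree at least $p+1$.
\end{Lemma}

Zhang and Sun \cite{ZS} asked which vertex-transitive graphs are $p$-factor-critical when $p\geq3$. They settled $p=3$ in that paper and $p=4$ in a sequel, in both cases by means of restricted edge-connectivities.

\begin{thm}[\cite{ZS,SZ}]\label{old}
Let $G$ be a connected non-bipartite vertex-transitive graph of order $n\geq5$ and degree $k$.

(a) For odd $n$, the graph $G$ is $3$-factor-critical exactly when it is not a cycle.

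(b) For even $n$, the graph $G$ is $4$-factor-critical exactly when $k\geq5$.
\end{thm}

We know of no corresponding result for any $p\geq5$. Here we answer the question for all $p$.

Let $G$ be connected, and let $\Gamma$ be a group of automorphisms that is transitive on $V(G)$. The images of a set under $\Gamma$ are its \emph{translates}. A \emph{block} is a non-empty proper subset $B$ of $V(G)$ whose distinct translates are disjoint; single vertices are allowed. The translates of a block form a partition $\B$ of $V(G)$, called a \emph{block system}. In the \emph{quotient} $G/\B$, two blocks are adjacent if some edge of $G$ joins them. The quotient is connected and vertex-transitive, say of degree $d$. The stabilizer of $B$ is transitive on $B$, so $G[B]$ consists of $t$ components of a common order $s$. We say that $\B$ has \emph{type} $(s,t,d)$, and that $\B$ is \emph{separating} if $t\geq2$ or $G/\B$ is not complete. Put
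\[
\beta(s,t,d)=\begin{cases} std-t & \text{if $s$ is odd},\\ std & \text{if $s$ is even}.\end{cases}
\]
The \emph{lexicographic product} $Q[H]$ has a copy of $H$ for each vertex of $Q$, two copies being completely joined when the corresponding vertices are adjacent. We write $tK_s$ for $t$ disjoint copies of $K_s$.

\begin{thm}\label{main}
Let $G$ be a connected graph of order $n$, let $\Gamma$ be any vertex-transitive group of automorphisms of $G$, and let $0\leq p\leq n-2$ with $p\equiv n\pmod 2$. The following are equivalent.

(i) $G$ is not $p$-factor-critical.

(ii) $\Gamma$ has a separating block system of some type $(s,t,d)$ with $\beta(s,t,d)<p$.

(iii) $G$ is a spanning subgraph of some $Q[tK_s]$, where $Q$ is a connected vertex-transitive graph of degree $d\geq1$, $\beta(s,t,d)<p$, and $t\geq2$ or $Q$ is not complete.
\end{thm}

The system of single vertices gives the obvious obstruction, degree at most $p$. For a Cayley graph one may take $\Gamma$ to be the underlying group, so that only one inequality has to be checked for each subgroup. Theorem \ref{main} yields the optimal degree condition.

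\begin{thm}\label{threshold}
Let $p\geq3$. Every connected non-bipartite vertex-transitive graph of order $n\equiv p\pmod2$ and degree $k\geq2p-3$ is $p$-factor-critical. For every $p\geq3$ there are infinitely many counterexamples with $k=2p-4$.
\end{thm}

The cases $p=3$ and $p=4$ give Theorem \ref{old}, which our proof does not use. The next two cases are the first in which the degree alone does not decide the matter.

\begin{cor}\label{small}
Let $G$ be a connected non-bipartite vertex-transitive graph of order $n\geq7$ and degree $k$.

(a) For odd $n$, the graph $G$ is $5$-factor-critical if and only if $k\geq6$ and $G$ is not $C_m[3K_1]$ with $m$ odd.

(b) For even $n$, the graph $G$ is $6$-factor-critical if and only if $k\geq7$ and $G$ is a spanning subgraph neither of $C_m[4K_1]$ with $m$ odd nor of $C_m[K_3]$ with $m\geq4$ even.
\end{cor}

\begin{cor}\label{prim}
Let $G$ be a connected graph of order $n$ and degree $k$ with a primitive automorphism group, for instance a connected vertex-transitive graph of prime order. For $0\leq p\leq n-2$ with $p\equiv n\pmod2$, the graph $G$ is $p$-factor-critical if and only if $k\geq p+1$.
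\end{cor}

A connected graph of even order at least $2q+2$ is \emph{$q$-extendable} \cite{Plummer} if it has a matching of size $q$ and each such matching lies in a perfect matching. For Cayley graphs and vertex-transitive graphs, the case $q=2$ is studied in \cite{CCY,LG,SZ}.

\begin{cor}\label{ext}
Let $q\geq2$. Every connected non-bipartite vertex-transitive graph of even order and degree at least $4q-3$ is $q$-extendable, and $4q-3$ cannot be replaced by $4q-4$.
\end{cor}

The idea of comparing a smallest extremal set with its translates comes from the theory of atoms of Watkins \cite{Watkins} and Mader \cite{Mader}. It was developed by Hamidoune \cite{Hamidoune}, and Wang and Zhang \cite{WZ} applied it to the function $|N(A)|-|A|$ in part-transitive bipartite graphs. Those arguments rest on submodularity, which is not available once odd components are counted. We replace it by a weight count for two crossing vertex-cuts (Lemma \ref{cross}), combined with the set of exposable vertices from the Gallai--Edmonds theory \cite{LP}.

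Section 2 recalls what we need on connectivity and atoms. Section 3 contains the main lemmas, and Section 4 the proof of Theorem \ref{main}. The other results are deduced in Section 5.

\section{Vertex-cuts and atoms of vertex-transitive graphs}

Throughout Sections 2 and 3, $G$ is a connected non-complete graph of order $n$ and degree $k$, the group $\Gamma$ is transitive on $V=V(G)$, and $\kappa=\kappa(G)$. Put
\[
\theta=\min\{|X|-c_0(G-X): X \text{ is a vertex-cut of } G\}.
\]
For every $X\subseteq V$ we have $|X|-c_0(G-X)\equiv n\pmod2$. In particular $\theta\equiv n\pmod 2$.

\begin{Lemma}\label{theta}
Let $0\leq p\leq n-2$ and $p\equiv n\pmod2$. Then $G$ is $p$-factor-critical if and only if $p\leq\theta$. Moreover, $\theta\geq0$.
\end{Lemma}
\begin{proof}
If $G$ is $p$-factor-critical, then every vertex-cut has at least $p$ vertices by Lemma \ref{conn}, and so $\theta\geq p$ by Lemma \ref{tutte}. Conversely, let $\theta\geq p$ and $|X|\geq p$. If $X$ is a vertex-cut, then $|X|-c_0(G-X)\geq p$. If not, then $|X|-c_0(G-X)\geq p-1$, and parity improves this to $p$. So Lemma \ref{tutte} applies. Neither direction uses transitivity. The last assertion now follows from Theorem \ref{LP}.
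\end{proof}

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$, and put
\[
A^*=V\setminus(A\cup N(A)),\qquad c_0(A)=c_0(G[A]),\qquad f(A)=|N(A)|-c_0(A).
\]
The \emph{components} of $A$ are the vertex-sets of the components of $G[A]$. A \emph{part} of $A$ is a non-empty union of components of $A$. If $U$ is a part of $A$, then $N(U)\subseteq N(A)$. If $A$ has at least two components, then $N(A)$ is a vertex-cut and hence $f(A)\geq\theta$. Since $n=|A|+|N(A)|+|A^*|$ and $|A|\equiv c_0(A)\pmod2$, we always have
\begin{equation}\label{parity}
|A^*|\equiv f(A)-\theta\pmod2.
\end{equation}

If $C$ and $C^*$ are both non-empty, then $|N(C)|\geq\kappa$. When equality holds, $C$ is a \emph{fragment}. An \emph{atom} is a fragment of least size. An atom induces a connected subgraph, because each of its components is a fragment. The following lemma goes back to Watkins and Mader; see also \cite[Section 3.4]{GR}.

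\begin{Lemma}[\cite{Mader,Watkins}]\label{atom}
If $B$ is an atom and $C$ is a fragment, then $B$ is contained in one of $C$, $N(C)$ and $C^*$.
\end{Lemma}

Translates of atoms are atoms, and they cover $V$. So Lemma \ref{atom} shows that every atom $B$ is a block, and that $C$ and $N(C)$ are disjoint unions of translates of $B$ for every fragment $C$.

We shall also use Hall's theorem and the Tutte--Berge formula \cite{LP}. The latter says that a maximum matching of a graph $H$ misses exactly $\max_{S\subseteq V(H)}(c_0(H-S)-|S|)$ vertices.

\section{Lemmas on minimal obstructions}

Our aim is a block $B$ with $f(B)\leq\theta+1$. If an atom has this property, there is nothing to find. In this section we therefore assume that
\begin{equation}\label{H}
f(B)\geq\theta+2\quad\text{for every atom } B.
\end{equation}

\begin{Lemma}\label{bound}
If $C$ and $C^*$ are non-empty, then $|N(C)|\geq\theta+2$. If equality holds, then $\kappa=\theta+2$, the atoms have even size, and $C$ is a disjoint union of atoms. In particular $|N(C)|\geq\theta+3$ when $|C|$ is odd, and $k\geq\theta+3$.
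\end{Lemma}
\begin{proof}
By (\ref{H}), $\kappa\geq\theta+2$, with strict inequality if the atoms have odd size. Now apply Lemma \ref{atom}. For the last assertion take $C$ to be a single vertex.
\end{proof}

Call a set $U$ \emph{reduced} if it has at least two components, each of them induces a factor-critical graph, and $f(U')>f(U)$ for every proper part $U'$ of $U$. For a graph $H$, let $\D(H)$ be the set of vertices that are missed by at least one maximum matching of $H$. The next lemma recovers the components of a reduced set from a small subset of its neighborhood.

\begin{Lemma}\label{GE}
Let $U$ be reduced, with $f(U)=\theta+\varepsilon$ and $\varepsilon\in\{0,1\}$. Let $T\subseteq N(U)$ with $|T|=\theta+\varepsilon+1$. Then every component of $U$ is a component of $\D(G-T)$. If $\varepsilon=0$, then $\D(G-T)=U$.
\end{Lemma}
\begin{proof}
Let $U$ have $t$ components, and put $X=N(U)$. Then $|X|=\theta+\varepsilon+t$ and $|X\setminus T|=t-1$. For each $S\subseteq U^*$ the set $X\cup S$ is a vertex-cut, so
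\[
c_0(G[U^*]-S)-|S|\leq|X|-t-\theta=\varepsilon.
\]
By (\ref{parity}) and the Tutte--Berge formula, $G[U^*]$ has a matching that misses exactly $\varepsilon$ vertices.

A proper part $U'$ of $U$ with $u$ components has $|N(U')|\geq\theta+\varepsilon+1+u$, so it has at least $u$ neighbors in $X\setminus T$. Fix $v\in U$. By Hall's theorem, the $t-1$ components of $U$ that avoid $v$ can be matched to the $t-1$ vertices of $X\setminus T$. As the components are factor-critical, we obtain a matching of $G-T$ that misses only $v$ and $\varepsilon$ vertices of $U^*$.

Now take $t+\varepsilon$ odd components of $G-X$, namely those of $U$ and, if $\varepsilon=1$, one inside $U^*$. Every matching of $G-T$ misses at least $(t+\varepsilon)-(t-1)=1+\varepsilon$ vertices in these components. Hence the matchings constructed above are maximum, and no maximum matching misses a vertex outside these components. Thus $U\subseteq\D(G-T)\subseteq V\setminus X$, and $\D(G-T)=U$ if $\varepsilon=0$.
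\end{proof}

Take a vertex-cut attaining $\theta$. The union $A$ of all but one of the components that it leaves satisfies
\begin{equation}\label{defA}
A\neq\emptyset,\qquad A^*\neq\emptyset,\qquad f(A)\leq\theta+1.
\end{equation}
For the rest of the section, fix a set $A$ of least size that satisfies (\ref{defA}). Put $X=N(A)$ and $R=A^*$, and let $D_1,\dots,D_a$ be the components of $A$.

\begin{Lemma}\label{A}
The set $A$ is reduced and $f(A)=\theta+1$. The set $R$ has a component $R_0$ with $|R_0|\geq|D_i|$ for all $i$.
\end{Lemma}
\begin{proof}
By minimality, every non-empty proper subset $U$ of $A$ has $f(U)\geq\theta+2$. Lemma \ref{bound} gives $c_0(A)\geq|X|-\theta-1\geq1$. If $c_0(A)=1$, then the odd component has at most $|X|\leq\theta+2$ neighbors, contrary to Lemma \ref{bound}. So $c_0(A)\geq2$. Deleting an even component would not increase $f$, so all components are odd. If $G[D_i]$ is not factor-critical, then Lemma \ref{tutte} and parity give a non-empty $S\subseteq D_i$ with $c_0(D_i\setminus S)\geq|S|+1$. Then $f(A\setminus S)\leq f(A)$, a contradiction. Thus $A$ is reduced. Deleting one component increases $f$ by at most one, so $f(A)=\theta+1$.

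By (\ref{parity}), $R$ has an odd component $R_0$. The set $(A\setminus D_i)\cup R_0$ has all its neighbors in $X$, and it satisfies (\ref{defA}). Hence $|R_0|\geq|D_i|$.
\end{proof}

The following lemma is the main step of the proof.

\begin{Lemma}\label{cross}
Let $A'$ be a set that meets $A$, and assume one of the following.

(I) $A'$ is a translate of $A$, and $|N(C)|\geq\theta+3$ for every non-empty subset $C$ of a component of $A$.

(II) $\kappa=\theta+2$, and $A'$ is an atom that meets $X$ and has $|A'|\leq\max_i|D_i|$.

\noindent Then $|N(A)\cap N(A')|\geq\theta+2$.
\end{Lemma}
\begin{proof}
Put $Y=N(A')$ and $R'=(A')^*$, and let $E_1,\dots,E_b$ be the components of $A'$. In both cases
\begin{equation}\label{sizes}
|X|=\theta+1+a,\qquad |Y|=\theta+1+b,\qquad b\leq a,\qquad |E_j|\leq\max_i|D_i|\leq|R_0|.
\end{equation}
Also, every non-empty $C\subseteq E_j\setminus X$ has $|N(C)|\geq\theta+3$. In case (II) this holds because $C$ is a proper subset of an atom. Put $z=|X\cap Y|$ and $y=\theta+1-z$. Suppose, for a contradiction, that $y\geq0$.

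Call $D_1,\dots,D_a,R$ the \emph{rows} and $E_1,\dots,E_b,R'$ the \emph{columns}. They partition $V\setminus X$ and $V\setminus Y$, respectively. A \emph{line} is a row or a column. The lines $R$ and $R'$ are \emph{outer}, and the others are \emph{inner}. For a line $L$, put $h(L)=|L\cap(X\cup Y)|$. A \emph{cell} is a non-empty intersection $C=L\cap M$ of a row $L$ and a column $M$. Its neighbors lie in $(X\cap Y)\cup(L\cap Y)\cup(M\cap X)$, and $C^*\supseteq L^*\neq\emptyset$. Hence
\begin{equation}\label{corner}
z+h(L)+h(M)\geq|N(C)|\geq\begin{cases}\theta+3 & \text{if the column $M$ is inner},\\ \theta+2 & \text{in any case}.\end{cases}
\end{equation}

An inner line $L$ is \emph{free} if $h(L)=0$. A free row is connected and avoids $Y$, so it lies in a single column, its \emph{host}. Likewise a free column lies in a single row, its host. No host is free. Otherwise some $D_i$ would equal some $E_j$, and then $z\geq|N(D_i)|\geq\theta+2$. Let $u(L)$ be the number of free lines whose host is $L$, and define the \emph{weight}
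\[
w(L)=\begin{cases}
0 & \text{if $L$ is free},\\
h(L)-u(L)-1 & \text{if $L$ is inner and not free},\\
h(L)-u(L) & \text{if $L$ is outer}.
\end{cases}
\]
Each inner line causes exactly one unit to be subtracted, either from its own weight or from that of its host. So, by (\ref{sizes}),
\begin{equation}\label{total}
\sum_L w(L)=|X|+|Y|-2z-a-b=2y.
\end{equation}

\textbf{Claim 1.} An inner host has weight at least $y$, and an outer host has weight at least $y+1$. Consequently all weights are non-negative.

Let $L$ be a host, and let $U$ be the union of the free lines that it hosts. In case (II) the only inner column meets $X$ and is not free. So $U$ is a part of $A$, or we are in case (I) and $U$ is a part of $A'$. It is a proper part: an inner line has fewer than $|A|$ vertices, and an outer line contains neither $A$ nor $A'$ because $A\cap A'\neq\emptyset$. Thus $f(U)\geq\theta+2$ by Lemma \ref{A}. Every neighbor of $U$ lies in $X\cap Y$ or in $L\cap(X\cup Y)$. Hence $z+h(L)-u(L)\geq\theta+2$, that is, $h(L)-u(L)\geq y+1$. Lines that are not hosts have non-negative weight by definition. This proves Claim 1.

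Define the weight of a cell $L\cap M$ to be $w(L)+w(M)$.

\textbf{Claim 2.} Every cell has weight at least $y$. A cell in row $R$ has weight at least $y+1$ if neither of its lines is a host.

If one of the two lines is a host, use Claim 1. Otherwise neither line is free, since the only cell of a free line is its intersection with its host. The weight of the cell is then $h(L)+h(M)$ minus the number of inner lines among $L$ and $M$. By (\ref{corner}), we have $h(L)+h(M)\geq y+2$ if the column is inner, and $h(L)+h(M)\geq y+1$ if it is outer. Claim 2 follows.

Since $A$ meets $A'$, there is a cell $C_0=D\cap E$ whose row $D$ and column $E$ are both inner.

\textbf{Claim 3.} We have $w(R)\geq1$, and every cell in row $R$ has weight at least $y+1$.

As $w(D)+w(E)\geq y$, equation (\ref{total}) gives $w(R)+w(R')\leq y$. By Claim 1, neither $R$ nor $R'$ is a host. By Claim 2, it follows that $R\cap R'=\emptyset$. Suppose that $h(R)=0$. Then $R\subseteq A'$, so $R_0$ lies in some $E_j$, and $R_0=E_j$ by (\ref{sizes}). This makes $E_j$ a free column with host $R$, which is impossible. So $w(R)=h(R)\geq1$. A cell in row $R$ now has weight at least $y+1$, by Claim 1 if its column is a host and by Claim 2 otherwise. This proves Claim 3.

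Suppose that two cells lie in different rows and in different columns. If one of them is in row $R$, their four lines have total weight at least $2y+1$. If neither is, their four lines together with $R$ have total weight at least $2y+1$. Both contradict (\ref{total}). So any two cells share a line, and therefore all cells lie in a single line. This line is $D$ or $E$, whence $V=X\cup Y\cup D\cup E$. Counting vertices gives
\[
n=|X|+|Y|-z+(|D|-h(D))+(|E|-h(E))-|C_0|.
\]
On the other hand, $n=|X|+|A|+|R|\geq|X|+|D|+(a-1)+|E|$ by (\ref{sizes}). Together these yield
\[
z+h(D)+h(E)\leq|Y|-|C_0|-(a-1)\leq\theta+1+b-a\leq\theta+1,
\]
contrary to (\ref{corner}).
\end{proof}

\begin{Lemma}\label{same}
If a translate $A'$ of $A$ meets $A$, then every component of $A$ and every component of $A'$ is a component of $A\cup A'$.
\end{Lemma}
\begin{proof}
We first verify the hypothesis in (I). Suppose that a component $D$ of $A$ contains a non-empty set $C$ with $|N(C)|\leq\theta+2$. By Lemma \ref{bound}, $\kappa=\theta+2$, the atoms have even size, and $D$ contains an atom. Since $|D|$ is odd, $D$ is larger than an atom and is not a union of atoms. So some atom $B$ meets $D$ without being contained in $D$. As $G[B]$ is connected, $B$ meets $X$. As $G[D]$ is connected and $|D|>|B|$, the set $D$ meets $N(B)$. Hence $|X\cap N(B)|\leq\kappa-1=\theta+1$, which contradicts case (II) of Lemma \ref{cross}.

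Thus case (I) of Lemma \ref{cross} applies, and we can choose $T\subseteq N(A)\cap N(A')$ with $|T|=\theta+2$. By Lemma \ref{GE}, the components of $A$ and those of $A'$ are all components of the same set $\D(G-T)$. So any two of them are equal, or else are disjoint and joined by no edge.
\end{proof}

\begin{Lemma}\label{block}
There is a reduced block $B$ with $f(B)\leq\theta+1$.
\end{Lemma}
\begin{proof}
If $\gamma\in\Gamma$ and $\gamma(D_i)$ meets $D_j$, then $\gamma(D_i)=D_j$ by Lemma \ref{same}. Hence $D_1,\dots,D_a$ are members of one block system $\mathcal P$.

If $A$ is a block, take $B=A$. Otherwise let $A'\neq A$ be a translate that meets $A$, and put $W=A\cup A'$ and $U=A\cap A'$. By Lemma \ref{same}, $U$ is a proper part of both $A$ and $A'$, and $c_0(W)+c_0(U)=2a$. Moreover $N(W)\subseteq N(A)\cup N(A')$ and $N(U)\subseteq N(A)\cap N(A')$. Therefore
\[
f(W)\leq f(A)+f(A')-f(U)\leq2(\theta+1)-(\theta+2)=\theta.
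\]
Let $B$ be a minimal part of $W$ with $f(B)\leq\theta$. By Lemma \ref{bound}, $B$ has at least two components. So $f(B)=\theta$, and $B$ is reduced.

Let $B'$ be a translate of $B$ that meets $B$. The components of both sets belong to $\mathcal P$, so they have a common component $C$. By Lemma \ref{bound} we can choose $T\subseteq N(C)\subseteq N(B)\cap N(B')$ with $|T|=\theta+1$. Lemma \ref{GE} gives $B=\D(G-T)=B'$. Thus $B$ is a block.
\end{proof}

\begin{Lemma}\label{nbr}
If $B$ is a reduced block with $f(B)\leq\theta+1$, then $N(B)$ is a union of translates of $B$.
\end{Lemma}
\begin{proof}
Let $B$ have $t\geq2$ components, each of odd order $s$, and put $r=st$. Suppose that the assertion fails. Then there is a translate $B'\neq B$ such that the sets $W=B\cap N(B')$ and $W'=B'\cap N(B)$ are non-empty and $W'\neq B'$. The hypotheses hold for $B'$ as well as for $B$. So, after interchanging them if necessary, we may assume that $|W|\leq|W'|$ and $W\neq B$. No edge joins $B\setminus W$ to $W'$.

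If $s=1$, then $B\setminus W$ is a proper part of $B$ and
\[
f(B\setminus W)\leq f(B)-|W'|+|W|\leq f(B).
\]
This is impossible, since $B$ is reduced.

So $s\geq3$. By Lemma \ref{bound}, $|N(B)|\leq\theta+1+t\leq k+t-2$. Each vertex of $B$ has at least $k-s+1$ neighbors in $N(B)$, and hence at most $s+t-3$ non-neighbors in $N(B)$. Considering a vertex of $B\setminus W$, we get
\begin{equation}\label{W1}
|W|\leq|W'|\leq s+t-3.
\end{equation}
Let $B_1,\dots,B_m$ be the distinct images of $B'$ under the stabilizer of $B$. The sets $B\cap N(B_i)$ have size $|W|$ and cover $B$, so $m|W'|\geq m|W|\geq r$. The sets $B_i\cap N(B)$ are pairwise disjoint and have size $|W'|$. Hence the number of non-adjacent pairs in $B\times N(B)$ is at least $m|W'|(r-|W|)\geq r(r-|W|)$. Some vertex of $B$ therefore has at least $r-|W|$ non-neighbors in $N(B)$, and so
\begin{equation}\label{W2}
r-|W|\leq s+t-3.
\end{equation}
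Adding (\ref{W1}) and (\ref{W2}) gives $st\leq2s+2t-6$, that is, $(s-2)(t-2)\leq-2$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

(i) $\Rightarrow$ (ii). Complete graphs are $p$-factor-critical, so $G$ is not complete. By Lemma \ref{theta} and parity, $\theta\leq p-2$. We find a block $B$ such that $f(B)\leq\theta+1$, the set $N(B)$ is a union of translates of $B$, and the block system $\B$ containing $B$ is separating.

\textbf{Case 1.} Some atom $B$ has $f(B)\leq\theta+1$.

By Lemma \ref{atom}, $B$ is a block and $N(B)$ is a union of its translates. Since $B^*\neq\emptyset$, the quotient $G/\B$ is not complete.

\textbf{Case 2.} Every atom $B$ has $f(B)\geq\theta+2$.

This is assumption (\ref{H}). Lemmas \ref{block} and \ref{nbr} provide the block $B$, and $\B$ is separating because $B$ has at least two components.

In either case let $\B$ have type $(s,t,d)$. Then $N(B)$ is exactly the union of the $d$ blocks adjacent to $B$. Hence
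\[
\beta(s,t,d)=|N(B)|-c_0(B)=f(B)\leq\theta+1<p.
\]

(ii) $\Rightarrow$ (iii). Take $Q=G/\B$. Each block induces a spanning subgraph of $tK_s$, so $G$ is a spanning subgraph of $Q[tK_s]$.

(iii) $\Rightarrow$ (i). In $H=Q[tK_s]$, fix one copy of $tK_s$, and let $X$ be the union of the $d$ copies joined to it. Since $t\geq2$ or $Q$ is not complete, $X$ is a vertex-cut of $H$. The $t$ cliques of the fixed copy are components of $H-X$, so $|X|-c_0(H-X)\leq\beta(s,t,d)<p$. By Lemma \ref{theta}, $H$ is not $p$-factor-critical, and then neither is its spanning subgraph $G$.\qed

\section{Proofs of Theorem \ref{threshold} and the corollaries}

Let $G$ be connected, non-bipartite and vertex-transitive, of order $n$ and degree $k$. Let $\B$ be a separating block system of type $(s,t,d)$, and write $\beta=\beta(s,t,d)$. We use three observations.
\begin{itemize}
\item We have $k\leq std+s-1$.
\item If $d=1$, then $G/\B=K_2$. So $n$ is even, $t\geq2$, and $s\geq2$.
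\item If $d=2$, then $G/\B$ is a cycle. Its length is odd if $s=1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{threshold}]
We have $n\geq2p-2\geq p+1$, and so $n\geq p+2$ by parity. By Theorem \ref{main}, it suffices to show that $\beta\geq p$ for every separating block system. Since $k\geq2p-3$, this follows if
\begin{equation}\label{alt}
2\beta-k\geq2,\qquad\text{or}\qquad 2\beta-k\geq0\ \text{ and }\ \beta\equiv n\pmod2.
\end{equation}

\textbf{Case 1.} $d=1$.

Both $n$ and $\beta$ are even. If $s$ is even, then $2\beta-k\geq st-s+1>0$. If $s$ is odd, then $s\geq3$ and $2\beta-k\geq(t-1)(s-2)-1\geq0$.

\textbf{Case 2.} $d\geq2$ and $s\geq2$.

If $s$ is even, then $2\beta-k\geq std-s+1\geq3$. If $s$ is odd, then
\[
2\beta-k\geq std-2t-s+1\geq(2t-1)(s-1)\geq2.
\]

\textbf{Case 3.} $d\geq2$ and $s=1$.

Here $2\beta-k\geq t(d-2)\geq0$, and $t(d-2)\geq2$ unless $d=2$ or $(t,d)=(1,3)$. If $d=2$, the quotient is an odd cycle, so $n\equiv t=\beta\pmod 2$. If $(t,d)=(1,3)$, then $G$ is cubic, so $n$ is even and $\beta=2$.

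This proves (\ref{alt}). For sharpness, take $C_m[(p-2)K_1]$ with $m\geq5$ odd. This graph is connected, non-bipartite and vertex-transitive. It has degree $2p-4$, and its order $m(p-2)\geq p+2$ has the parity of $p$. Since $\beta(1,p-2,2)=p-2$, it is not $p$-factor-critical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
The conditions are necessary by Lemma \ref{conn} and Theorem \ref{main}, because $\beta(1,3,2)=3$, $\beta(1,4,2)=4$ and $\beta(3,1,2)=5$. We prove sufficiency.

(a) Let $k\geq6$, and suppose that a separating block system has $\beta\leq4$. Since $n$ is odd, $s$ and $t$ are odd. The quotient is regular of odd order, so $d$ is even. If $s\geq3$, then $\beta\geq5$. Hence $s=1$, $t(d-1)\leq4$ and $td\geq k\geq6$. This forces $t=3$ and $d=2$. So $G$ is a spanning subgraph of the $6$-regular graph $C_m[3K_1]$ with $m$ odd, and is therefore equal to it.

(b) Let $k\geq7$, and suppose that a separating block system has $\beta\leq5$. Note that $td\geq2$. If $s$ is even, then $s=2$ and $std=4$, which gives $k\leq5$. If $s=1$, then $t(d-1)\leq5$ and $td\geq7$ with $d\geq2$, so $d=2$ and $t\in\{4,5\}$. The quotient is an odd cycle and $n$ is even, so $t=4$. Thus $G$ spans $C_m[4K_1]$ with $m$ odd. If $s\geq3$ is odd, then $t(sd-1)\leq5$, so the type is $(3,1,2)$ or $(3,2,1)$. In the first case $G$ spans $C_m[K_3]$, where $m$ is even because $n=3m$. In the second case $G$ spans $K_2[2K_3]=C_4[K_3]$.
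\end{proof}

\begin{proof}[Proof of Corollary \ref{prim}]
The assertion is clear for complete graphs. Otherwise the single vertices form the only block system of the automorphism group. It is separating, and $\beta(1,1,k)=k-1$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
By Theorem \ref{threshold} the graph is $2q$-factor-critical, and hence $q$-extendable. For sharpness, put $r=2q-2$ and take $C_m[rK_1]$ with $m\geq5$ odd. Its degree is $4q-4$. Let $B_0,\dots,B_{m-1}$ be its blocks in cyclic order. The set $I=B_1\cup B_3\cup\dots\cup B_{m-2}$ is independent, and its complement has $|I|+r$ vertices. Since $q\leq r$, there is a matching of size $q$ between $B_{m-1}$ and $B_0$. After its ends are deleted, only $|I|-2$ vertices remain outside $I$. So this matching lies in no perfect matching.
\end{proof}

\end{document}
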